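\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sal}{\mathbb{S}}
\newcommand{\out}{\mathsf{Out}}
\newcommand{\unt}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Min}{Min}
\renewcommand{\emptyset}{\varnothing}

\title{A Short Construction of Relative Untwisted Outer Space}
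\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cG$ be a family of standard subgroups of a right-angled Artin group $A_\Gamma$, and $\cH$ a finite family of finitely generated subgroups. Abgrall showed that the untwisted McCool group $\unt(A_\Gamma;\cG,\cH^t)$ has a proper cocompact action on a contractible subcomplex of the spine of untwisted outer space. We give a short proof. Both families are measured by one function, which counts orbits of edges in minimal subtrees, and contractibility comes from one inequality for this function. We use neither peak reduction nor the contractibility of the spine.
\end{abstract}

\maketitle

\section{Introduction}

A finite simple graph $\Gamma$ with vertex set $V$ defines a \emph{right-angled Artin group} $A_\Gamma$, generated by $V$ subject to the commutation of adjacent vertices. The subgroup $A_\Delta$ generated by a subset $\Delta\subseteq V$ is called \emph{standard}. Graph automorphisms, inversions, partial conjugations and transvections $v\mapsto vw$ between non-adjacent generators generate the \emph{untwisted subgroup} $\unt(A_\Gamma)$ of $\out(A_\Gamma)$. Extending work of Culler and Vogtmann on free groups (\cite{CV}), Charney, Stambaugh and Vogtmann (\cite{CSV}) built a contractible simplicial complex $K_\Gamma$ with a proper cocompact action of $\unt(A_\Gamma)$, the \emph{spine of untwisted outer space}. This article concerns relative versions of it, for the following groups.

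\begin{defi}[see \cite{GL,Abg}]
Let $\cG$ and $\cH$ be families of subgroups of $A_\Gamma$. An element of $\unt(A_\Gamma)$ belongs to the \emph{untwisted McCool group} $\unt(A_\Gamma;\cG,\cH^t)$ if it sends each $G\in\cG$ to a conjugate of $G$ and has, for each $H\in\cH$, a representative fixing $H$ pointwise.
\end{defi}

For free groups, contractible cocompact subcomplexes of the spine were found in \cite{CV} for stabilizers of conjugacy classes of elements, and by Bestvina, Feighn and Handel (\cite{BFH}) for those of finitely generated subgroups. For general $\Gamma$, Day and Wade (\cite{DW}) proved that the analogous subgroup of $\out(A_\Gamma)$ is of type VF when both families consist of standard subgroups. Our purpose is to give a simpler proof of the following theorem of Abgrall. The case of conjugacy classes of elements is due independently to Corrigan (\cite{Cor}).

\begin{thm}[\cite{Abg}, Theorem~8.2]
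\label{main}
If $\cG$ is a family of standard subgroups of $A_\Gamma$ and $\cH$ is a finite family of finitely generated subgroups, then $\unt(A_\Gamma;\cG,\cH^t)$ acts properly and cocompactly on some contractible subcomplex of $K_\Gamma$. Consequently it is of type VF.
\end{thm}

The proof in \cite{Abg}, the only one we know of, handles the two families by different means. For $\cG$, it restricts to a subcomplex of $K_\Gamma$. This requires a generating set for $\unt(A_\Gamma;\cG)$, to prove connectedness, and a study of locally convex subcomplexes under collapses, to check that various moves stay in the subcomplex. It then adapts the peak reduction and contractibility arguments of \cite[Section~6]{CSV}. Non-cyclic members of $\cH$ are reached through a theory of minsets for cospecial actions.

\bigskip

We work in the whole of $K_\Gamma$ and put $\cG$ into the Morse function. Each hyperplane of a marked Salvetti complex has a dual tree, and the \emph{volume} of a finitely generated subgroup is the total number of orbits of edges in its minimal subtrees. The proof rests on three observations.
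\begin{itemize}
\item An automorphic image of $A_\Delta$ of least volume is conjugate to a standard subgroup (Lemma~\ref{standard}). So $\cG$ and $\cH$ can both be treated by minimizing volume.
\item Volume satisfies a submodular inequality (Proposition~\ref{submodular}). It follows that every descending link is empty or contractible.
\item There is no need to show that descending links are non-empty, which is the usual role of peak reduction. Each empty one creates a component that never merges with another, and $K_\Gamma$ is connected.
\end{itemize}
From \cite{CSV} we quote only the construction of $K_\Gamma$, so its contractibility is reproved along the way. No result of \cite{Abg} is used.

Several ideas are borrowed. Attaching stars in order of increasing norm is the method of \cite{CV}, in the lexicographic form of \cite{CSV,Vog}. Lemma~\ref{exchange} replaces the factorization lemma of those papers. Proposition~\ref{reductive} is a shortened form of their pushing argument, with the optimal partition chosen as in \cite[Proposition~6.23]{CSV}. For free groups, volume is Gersten's complexity (\cite{Ger}), which is the Morse function of \cite{BFH}. The use of pairwise products of generators and of the Helly property in Proposition~\ref{finite} comes from \cite[Proposition~3.1]{Abg}.

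\bigskip

Section~\ref{background} lists the facts that we quote. Section~\ref{minsets} proves a finiteness statement for homomorphisms to $A_\Gamma$. Section~\ref{volumes} introduces volume and proves the inequality. Section~\ref{contractibility} shows that sublevel complexes are contractible, and Section~\ref{relative} deduces Theorem~\ref{main}.

\section{Background}
\label{background}

\subsection{Trees and CAT(0) cube complexes}

Trees are simplicial, and actions on them have no inversions. An isometry $g$ has a translation length $\ell(g)$ and a \emph{minset} $\Min(g)$, which is its axis or its fixed subtree. The following facts are classical (\cite{CM,Ser}).
\begin{itemize}
\item[(T1)] $d(y,gy)=\ell(g)+2d(y,\Min(g))$ for every vertex $y$. A non-empty $\gen g$-invariant subtree meets $\Min(g)$, and contains it if $\ell(g)>0$.
\item[(T2)] If $\Min(g)$ and $\Min(h)$ are at distance $D>0$, then $\ell(gh)=\ell(g)+\ell(h)+2D$.
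\item[(T3)] A finitely generated group that fixes no vertex has a unique minimal invariant subtree. This subtree is the union of the axes, and it has finitely many orbits of edges.
\end{itemize}

A set of vertices of a CAT(0) cube complex is \emph{convex} if it is an intersection of halfspaces. Convex sets are connected by edge paths. They have the \emph{Helly property}: finitely many pairwise intersecting convex sets have a common vertex (\cite{Rol}).

Let $X$ be a special cube complex. The lifts to $\widetilde X$ of a hyperplane of $X$ are disjoint, so they are the edges of a \emph{dual tree}, on which $\pi_1X$ acts with one orbit of edges. A \emph{collapse} $X\to X'$ flattens the carriers of some hyperplanes onto those hyperplanes. All our collapses are homotopy equivalences, and lift to restriction quotients in the sense of \cite{CS}. Thus the hyperplanes of $X'$ correspond bijectively to the uncollapsed hyperplanes of $X$, and have the same dual trees.

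\subsection{Right-angled Artin groups and their partitions}

Write $A=A_\Gamma$. Elements of $V^\pm=V\sqcup V^{-1}$ are \emph{letters}. Two letters are \emph{adjacent} if the underlying vertices are, and $\lk(x)$ is the set of letters adjacent to $x$. In particular $x^{\pm1}\notin\lk(x)$. A symmetric set of letters $L$ generates a standard subgroup $A_L$, which is a retract of $A$.

A word is \emph{reduced} if it is a shortest representative of its element. Reduced words for elements of $A_L$ use only letters of $L$. A non-reduced word has a subword $xtx^{-1}$ in which every letter of $t$ is adjacent to $x$ (\cite{Serv}). This implies:
\begin{itemize}
\item[(W)] A product $uw$ of two reduced words can be reduced by repeatedly cancelling a letter $x$ of $u$ against a letter $x^{-1}$ of $w$, where all letters remaining between them are adjacent to $x$.
\end{itemize}
Right-angled Artin groups are residually nilpotent (\cite{DK}), and $\out(A)$ is virtually torsion-free (\cite{ChV}).

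The \emph{Salvetti complex} $\Sal$ has one vertex and one cube for each clique of $\Gamma$. Its universal cover is a CAT(0) cube complex whose $1$-skeleton is the Cayley graph of $A$. Each $v\in V$ labels a hyperplane of $\Sal$, with dual tree $T_v=T_{v^{-1}}$. Vertex and edge stabilizers of $T_v$ are conjugate to $A_{V\setminus\{v\}}$ and $A_{\lk(v)}$ respectively. We write $\ell_v$ and $\Min_v$ for translation lengths and minsets in $T_v$.

\begin{defi}[see \cite{CSV} and {\cite[Section~2.3]{BCV}}]
Consider a decomposition $V^\pm=P\sqcup P^*\sqcup L$ in which no letter of $P$ is adjacent to a letter of $P^*$. The two \emph{sides} $P,P^*$ are unordered, and a letter $x$ is \emph{split} if $x$ and $x^{-1}$ lie in opposite sides. A \emph{basepoint} is a split letter $p$ with $\lk(p)=L$. If a basepoint exists, we call the decomposition a \emph{partition} $\bP$, with \emph{link} $\lk(\bP)=L$. It is \emph{trivial} if a side is a single letter, and a \emph{Whitehead partition} otherwise.

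Two partitions are \emph{adjacent} if their basepoints are. They are \emph{compatible} if they are adjacent or if a side of one is disjoint from a side of the other.
\end{defi}

If $x\in P$ then $\lk(x)\cap P^*=\emptyset$. This has two consequences.
\begin{itemize}
\item[(P1)] If $\bP$ splits $x$, then $\lk(x)\subseteq\lk(\bP)$. In particular, a side determines its partition.
\item[(P2)] If $\bP$ and $\bQ$ are not adjacent and $P\cap Q=\emptyset$, then $P\subseteq Q^*$ and $Q\subseteq P^*$. Indeed, a basepoint of $\bQ$ in $Q$ must lie in $P^*$, so $\lk(\bQ)$ misses $P$. The other inclusion is symmetric.
\end{itemize}

\subsection{Untwisted outer space}

We recall the construction of \cite[Sections~3 and~4]{CSV}; see also \cite[Section~2]{BCV}. Each set $\Pi$ of pairwise compatible Whitehead partitions has a \emph{blow-up} $\Sal^\Pi$, a compact special cube complex whose hyperplanes are labelled bijectively by $V\sqcup\Pi$. One has $\Sal^\emptyset=\Sal$, and collapsing the hyperplane $\bP\in\Pi$ gives $\Sal^{\Pi\setminus\{\bP\}}$.

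A \emph{marking} of $\Sal^\Pi$ is an isomorphism $\pi_1\Sal^\Pi\to A$, up to conjugacy, given by the collapse to $\Sal$ followed by an element of $\unt(A)$. Marked blow-ups, up to marking-preserving cubical isomorphism, form a poset in which $\alpha\geq\beta$ when $\alpha$ collapses to $\beta$. The \emph{spine} $K_\Gamma$ is its geometric realization, and $\unt(A)$ acts by changing markings. Let $\sigma_0^\Pi$ be $\Sal^\Pi$ marked by the collapse alone, and put $\sigma_0=\sigma_0^\emptyset$. The minimal elements of the poset are the \emph{marked Salvettis} $\varphi\sigma_0$, for $\varphi\in\unt(A)$. The \emph{star} $\st(\sigma)$ of a marked Salvetti is the cone spanned by the vertices $\alpha\geq\sigma$. We use three properties.
\begin{itemize}
\item[(K1)] The action is proper. The map $\Pi\mapsto\sigma_0^\Pi$ identifies the finite poset of compatible sets, ordered by inclusion, with the poset of vertices of $\st(\sigma_0)$.
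\item[(K2)] The blow-up $\Sal^{\{\bP\}}$ has two vertices, named $P$ and $P^*$, joined by the only edge labelled $\bP$. A generator in $\lk(\bP)$ labels a loop at each vertex. These two loops span a square with the edge $\bP$, and that edge lies in no other kind of square. A letter $x\notin\lk(\bP)$ labels one oriented edge, from the side containing $x$ to the side containing $x^{-1}$.
\item[(K3)] Collapsing the hyperplane of $\sigma_0^{\{\bP\}}$ labelled by a basepoint of $\bP$ gives a marked Salvetti. Those obtained in this way are the images of $\sigma_0$ under the \emph{Whitehead automorphisms}, which generate $\unt(A)$ together with the stabilizer of $\sigma_0$. Hence $K_\Gamma$ is connected.
\end{itemize}
The orientation in (K2) is opposite to that of \cite{CSV}. This only relabels the partitions by $x\mapsto x^{-1}$.

\section{Minsets in dual trees}
\label{minsets}

The next proposition will give both the well-ordering of marked Salvettis and cocompactness.

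\begin{pro}
\label{finite}
Let $B\geq0$ and $k\in\NN$. Up to simultaneous conjugation, only finitely many tuples $(a_1,\dots,a_k)\in A^k$ satisfy $\ell_v(a_i)\leq B$ and $\ell_v(a_ia_j)\leq B$ for all $v,i,j$.
\end{pro}

\begin{proof}
Let $\pi_v$ be the natural equivariant map from $A$, the vertex set of $\widetilde\Sal$, onto the vertex set of $T_v$. Preimages of subtrees are convex, and images of convex sets are subtrees. By (T1), the set
\[C_{i,v}=\{x\in A\mid d(\pi_v(x),a_i\pi_v(x))\leq B\}\]
is non-empty, convex and $\gen{a_i}$-invariant. We claim that any two such sets $C_{i,v}$ and $C_{j,w}$ meet.

Let $y$ be a vertex of $\Min_v(a_j)$ closest to $\Min_v(a_i)$. By (T1) and (T2), $d(y,a_iy)\leq\max(\ell_v(a_i),\ell_v(a_ia_j))$, so the fibre $F=\pi_v^{-1}(y)$ lies in $C_{i,v}$. If $\ell_v(a_j)>0$, the $\gen{a_j}$-invariant subtree $\pi_v(C_{j,w})$ contains the axis of $a_j$, hence contains $y$. If $\ell_v(a_j)=0$, then $F$ is $\gen{a_j}$-invariant, so the subtree $\pi_w(F)$ meets $\Min_w(a_j)$. In both cases $F$ meets $C_{j,w}$, proving the claim.

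By the Helly property, some $x\in A$ lies in every $C_{i,v}$. At most $B$ hyperplanes of each label separate $x$ from $a_ix$. Thus every $x^{-1}a_ix$ has word length at most $B\cdot\#V$.
\end{proof}

\section{Volumes of subgroups}
\label{volumes}

\begin{defi}
Let $G\leq A$ be finitely generated, and let $T$ be a tree on which $A$ acts. An edge of $T$ is \emph{$G$-essential} if it lies on the axis of a hyperbolic element of $G$. Let $|T|_G$ be the number of $G$-orbits of such edges. By (T3) it is finite, and it vanishes exactly when $G$ fixes a vertex. The \emph{volume} of $G$ is
\[\|G\|=\sum_{v\in V}|T_v|_G.\]
\end{defi}

These numbers depend only on the conjugacy class of $G$, and $\|\gen g\|=\sum_v\ell_v(g)$. We first show that volume detects standard subgroups.

\begin{lm}
\label{standard}
Let $\Delta\subseteq V$. Then $\|A_\Delta\|=\#\Delta$. If $G$ is the image of $A_\Delta$ under an automorphism of $A$, then $\|G\|\geq\#\Delta$, and equality implies that $G$ is conjugate to a standard subgroup.
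\end{lm}

\begin{proof}
The invariant subtree $\pi_v(A_\Delta)$ is a point if $v\notin\Delta$. If $v\in\Delta$, it contains the axis of $v$ and has one $A_\Delta$-orbit of edges. This gives the first assertion.

Conjugate $G$ into a standard subgroup $A_\Theta$ with $\#\Theta$ as small as possible. If $G$ fixed a vertex of $T_v$ for some $v\in\Theta$, it would lie in a conjugate of $A_{V\setminus\{v\}}$. Retracting onto $A_\Theta$ would then place it in a conjugate of $A_{\Theta\setminus\{v\}}$, which is impossible. Hence $\|G\|\geq\#\Theta$.

The group $G$ is a retract of $A$, so there is a retraction $\rho\colon A_\Theta\to G$. Abelianizing gives $\#\Theta\geq\#\Delta$. In case of equality, $G$ surjects onto the abelianization of $A_\Theta$, hence onto the quotient of $A_\Theta$ by any term of its lower central series. On each such quotient $\rho$ induces a surjective idempotent, that is, the identity. Residual nilpotence gives $\rho=\mathrm{id}$, so $G=A_\Theta$.
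\end{proof}

For a Whitehead partition $\bP$, let $T_\bP$ be the tree dual to the hyperplane $\bP$ of $\sigma_0^{\{\bP\}}$. The dual trees of $\sigma_0^\Pi$ are then the $T_v$ for $v\in V$ and the $T_\bP$ for $\bP\in\Pi$. For a trivial partition with side $\{p\}$, put $T_\bP=T_p$. We abbreviate $|T_\bP|_G$ to $|\bP|_G$ and $|T_p|_G$ to $|p|_G$.

Essential edges can be read from words. If $P$ is a side of a partition with link $L$, let $W(P)$ be the set of elements of $A\setminus A_L$ having a reduced word whose first letter outside $L$ lies in $P$. Write $G^g=g^{-1}Gg$.

\begin{lm}
\label{count}
The group $A$ is the disjoint union of $A_L$, $W(P)$ and $W(P^*)$. Moreover $|\bP|_G$ is the cardinality of
\[E(\bP)=\{GgA_L\mid G^g\text{ meets both }W(P)\text{ and }W(P^*)\},\]
and the condition on $g$ depends only on its double coset.
\end{lm}

\begin{proof}
We first find an edge $e$ of $T_\bP$ with stabilizer $A_L$ such that $W(P)e$ and $W(P^*)e$ lie on opposite sides of $e$. A reduced word for $g\notin A_L$ traces a path from $1$ to $g$ in $\widetilde\Sal$. This path leaves $A_L$ along its first letter $x\notin L$ and never returns.

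If $P=\{p\}$, let $e$ be the hyperplane dual to the edges $(a,ap)$ with $a\in A_L$. The path crosses it once if $x=p$, and otherwise not at all. If $\bP$ is a Whitehead partition, the preimage of a vertex $h$ of $\widetilde\Sal$ in the universal cover of $\Sal^{\{\bP\}}$ is an edge $e_h$ labelled $\bP$. By (K2), $e_h$ is parallel to $e_1$ exactly when $h\in A_L$. Let $e$ be the hyperplane dual to $e_1$, and lift the path by inserting edges $e_h$ where needed. The lift leaves the carrier of $e$ at a vertex lying over the side that contains $x$, and does not cross $e$ afterwards. In both cases $e$ is as required, which gives the first assertion.

An edge $f$ of a tree is $G$-essential if and only if it has $G$-translates on both sides. Indeed, if $f$ lies on the axis of $h\in G$, take $hf$ and $h^{-1}f$. If $f$ is not essential, it lies outside some non-empty invariant subtree by (T3). All its translates are at the same distance from that subtree, so none lies beyond $f$. Applying this criterion to $f=ge$ finishes the proof.
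\end{proof}

The following inequality is the heart of the argument. For cyclic $G$ it corresponds to the counting inequalities of \cite[Section~6]{CSV}, and for free $A$ to those of \cite{BFH}.

\begin{pro}
\label{submodular}
Let $\bP$ and $\bQ$ be partitions with respective basepoints $p\in P\cap Q^*$ and $q\in P^*\cap Q$. Then $X=P\cap Q^*$ and $Y=P^*\cap Q$ are sides of partitions $\bX$ and $\bY$ with respective basepoints $p$ and $q$. For every finitely generated $G\leq A$,
\[|\bX|_G+|\bY|_G\leq|\bP|_G+|\bQ|_G.\]
\end{pro}

\begin{proof}
Put $L=\lk(p)$, $L'=\lk(q)$ and $Z=P\cap Q$. Since $p\in Q^*$ and $q\in P^*$, we have
\[L\cap Q=\emptyset\qquad\text{and}\qquad L'\cap P=\emptyset.\]
Hence $P=X\sqcup Z$. The set $X^*=P^*\sqcup Z$ contains $p^{-1}$, and none of its letters is adjacent to a letter of $X$. So $X\sqcup X^*\sqcup L$ is a partition with basepoint $p$. The case of $Y$ is symmetric.

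An element of $W(X)$ has a reduced word that starts with letters of $L$ followed by a letter of $X$. None of these letters is in $Q$, and the last one is not in $L'$. This and the symmetric argument give
\begin{equation}
\label{inclusions}
W(X)\subseteq W(Q^*)\qquad\text{and}\qquad W(Y)\subseteq W(P^*).
\end{equation}
We construct an injection $E(\bX)\setminus E(\bP)\to E(\bQ)\setminus E(\bY)$. By symmetry there is also an injection $E(\bY)\setminus E(\bQ)\to E(\bP)\setminus E(\bX)$, and the two together give the inequality.

Let $GgA_L\in E(\bX)\setminus E(\bP)$. For every representative $g$, the group $G^g$ meets $W(X)\subseteq W(P)$, and therefore misses $W(P^*)$. It also meets $W(X^*)$, so it contains an element with a reduced word $azw$, where $a$ is a word in $L$ and $z\in Z$. Then $G^{ga}$ contains $zwa$, and by (W) the letter $z\notin L$ survives the reduction of this word. We may thus choose the representative $g$ so that
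\begin{equation}
\label{choice}
\text{some element of $G^g$ has a reduced word beginning with a letter of $Z$.}
\end{equation}
For this choice $G^g$ meets $W(Q)$. By \eqref{inclusions}, it meets $W(Q^*)$ and misses $W(Y)$. So $GgA_{L'}\in E(\bQ)\setminus E(\bY)$, and we take this as the image of $GgA_L$.

Suppose that two chosen representatives $g,g'$ give the same image, so that $g'\in Ggb$ with $b\in A_{L'}$. Let $h\in G^{g'}$ have a reduced word beginning with $z\in Z$, as in \eqref{choice}. Since $z^{\pm1}\notin L'$, (W) shows that $hb^{-1}$ also has a reduced word beginning with $z$, and that this $z$ survives the reduction of $b\cdot(hb^{-1})$. The letters of $b$ lie in $L'\subseteq L\cup P^*$. Those in $P^*$ are not adjacent to $z$, so they survive too. If there were any, $bhb^{-1}\in G^g$ would lie in $W(P^*)$, which $G^g$ misses. Hence $b\in A_L$ and $Gg'A_L=GgA_L$.
\end{proof}

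\section{Proof of contractibility}
\label{contractibility}

Fix a sequence $(G_i)_{i\geq1}$ of finitely generated subgroups of $A$ in which every cyclic subgroup appears. The \emph{weight} of a tree is the sequence $|T|=(|T|_{G_i})_{i\geq1}$, and we abbreviate to $|\bP|$ and $|p|$ as before. Weights lie in the abelian group $\ZZ^\NN$, which we order lexicographically. The \emph{norm} $N(\sigma)$ of a marked Salvetti is the sum of the weights of its dual trees, so that
\[N(\varphi\sigma_0)=\bigl(\|\varphi^{-1}(G_i)\|\bigr)_{i\geq1}.\]
Order the marked Salvettis by their norms, breaking any ties arbitrarily, and call this total order $\prec$. For a set $I$ of marked Salvettis, let $K_I$ be the union of their stars. We write $K_{\prec\sigma}$ when $I$ is the set of predecessors of $\sigma$.

\begin{thm}
\label{sublevel}
For every non-empty initial segment $I$ of the order $\prec$, the complex $K_I$ is contractible.
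\end{thm}

We need to understand the intersections $\st(\sigma)\cap K_{\prec\sigma}$. If $\sigma=\varphi\sigma_0$, translating by $\varphi^{-1}$ replaces $(G_i)$ by $(\varphi^{-1}(G_i))$, which is a sequence of the same kind. It is therefore enough to study $\sigma=\sigma_0$.

\begin{defi}
The \emph{gain} of a partition $\bP$ is $\delta(\bP)=|p|-|\bP|$, where $p$ is a \emph{heaviest} basepoint, meaning one of largest weight. The partition is \emph{reductive} if $\delta(\bP)>0$. Trivial partitions have gain $0$, so reductive partitions are Whitehead partitions. Let $R$ be the finite flag complex whose simplices are the non-empty sets of pairwise compatible reductive partitions.
\end{defi}

\begin{lm}
\label{exchange}
The vertex $\sigma_0^\Pi$ lies in $K_{\prec\sigma_0}$ if and only if $\Pi$ contains a reductive partition. Consequently $\st(\sigma_0)\cap K_{\prec\sigma_0}$ is homotopy equivalent to $R$.
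\end{lm}

\begin{proof}
If $\bP\in\Pi$ is reductive, collapse the other partitions and then a heaviest basepoint of $\bP$. By (K3) this gives a marked Salvetti, whose norm is $N(\sigma_0)-\delta(\bP)$.

Conversely, suppose that $\sigma_0^\Pi$ collapses to $\tau\prec\sigma_0$. Let $\Pi'\subseteq\Pi$ be the set of uncollapsed partitions, and $V'\subseteq V$ the set of collapsed generators. Counting hyperplanes gives $\#\Pi'=\#V'$, and these sets are non-empty since $\tau\neq\sigma_0$.

A hyperplane with a transverse orientation defines a class in $H^1(A;\ZZ)$ by counting signed crossings. The hyperplanes of a marked Salvetti give a basis. Thus the classes $\chi_v$ for $v\in V$ form the basis dual to $V$, and replacing those with $v\in V'$ by the classes $\chi_\bP$ for $\bP\in\Pi'$ gives another basis. The matrix $(\chi_\bP(v))_{\bP\in\Pi',\,v\in V'}$ is therefore invertible. A non-zero term of its determinant provides a bijection $\bP\mapsto v_\bP$ from $\Pi'$ to $V'$ with $\chi_\bP(v_\bP)\neq0$. By (K2), $\bP$ splits $v_\bP$, so $\lk(v_\bP)\subseteq\lk(\bP)$.

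The sum, over the dual trees, of the first Betti number of an edge stabilizer is the same for all marked Salvettis. Comparing $\tau$ with $\sigma_0$ gives $\sum_{\Pi'}\#\lk(\bP)=\sum_{V'}\#\lk(v)$. So all the inclusions are equalities, and $v_\bP$ is a basepoint of $\bP$. Since
\[\sum_{\bP\in\Pi'}\bigl(|v_\bP|-|\bP|\bigr)=N(\sigma_0)-N(\tau)\geq0,\]
some $\bP\in\Pi'$ has a basepoint $p\in P$ with $|p|\geq|\bP|$.

This inequality is strict. Choose $x\in P\setminus\{p\}$ and $y\in P^*\setminus\{p^{-1}\}$, and let $G=\gen{xy^{-1}}$, which is one of the $G_i$. It fixes a vertex of $T_p$, so $|p|_G=0$. On the other hand $xy^{-1}\in W(P)$ and $yx^{-1}\in W(P^*)$, so $|\bP|_G>0$. Hence $\bP$ is reductive.

Finally, a simplex lies in a star exactly when its least vertex does. So $\st(\sigma_0)\cap K_{\prec\sigma_0}$ is the realization of the poset of those $\Pi$ that contain a reductive partition. Discarding non-reductive partitions is an order-preserving retraction $f$ of this poset onto the poset of simplices of $R$. As $f(\Pi)\subseteq\Pi$, it is a homotopy equivalence (\cite[1.3]{Qui}).
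\end{proof}

\begin{pro}
\label{reductive}
The complex $R$ is empty or contractible.
\end{pro}

\begin{proof}
Assume that $R$ is non-empty. Choose a link that is maximal under inclusion among links of reductive partitions. Among all partitions with this link, choose $\bM$ of largest gain, and let $m$ be a heaviest basepoint of $\bM$. Call a reductive partition \emph{bad} if it is not compatible with $\bM$. If $\bP$ is bad then $m\notin\lk(\bP)$, and we call the side of $\bP$ not containing $m$ its \emph{far side}.

\medskip
\emph{Claim: if $\bP$ is bad, the intersection of its far side with a suitable side of $\bM$ is a side of a reductive partition $\bP'$ with $\lk(\bP')=\lk(\bP)$.}
\medskip

We first find a heaviest basepoint $p$ of $\bP$ and a letter $q\in\{m,m^{-1}\}$ that lie in opposite sides of $\bP$ and in opposite sides of $\bM$. Start with any heaviest basepoint $p$. None of $p^{\pm1},m^{\pm1}$ lies in either link. If $\bP$ does not split $m$, invert $p$ if necessary so that $\bP$ separates it from $m^{\pm1}$, and then choose $q$ so that $\bM$ separates it from $p$. If $\bM$ does not split $p$, argue symmetrically. Otherwise (P1) shows that both $p$ and $m$ are basepoints of both partitions. Then $|p|=|m|$, and we may take $p=m^{-1}$ and $q=m$.

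Name the sides so that $p\in P\cap M^*$ and $q\in P^*\cap M$. Proposition~\ref{submodular} gives partitions $\bX$ and $\bY$, with sides $P\cap M^*$ and $P^*\cap M$ and basepoints $p$ and $q$, such that
\[\delta(\bX)+\delta(\bY)\geq|p|+|q|-|\bX|-|\bY|\geq\delta(\bP)+\delta(\bM).\]
Since $\lk(\bY)=\lk(\bM)$, we have $\delta(\bY)\leq\delta(\bM)$, and so $\delta(\bX)\geq\delta(\bP)>0$. If the far side is $P$, take $\bP'=\bX$. Otherwise $m\in P$ and $q=m^{-1}\in P^*$, so $\bP$ splits $m$. By (P1) and maximality, all four partitions then have the same link. Hence $\delta(\bX)\leq\delta(\bM)$ and $\delta(\bY)\geq\delta(\bP)>0$, and we take $\bP'=\bY$. This proves the claim.

\medskip
We now delete the bad vertices of $R$ one at a time. Among those that remain, let $\bP$ have a far side $P$ that is minimal under inclusion. Let $\bP'$ be given by the claim, and name the sides of $\bM$ so that $P'=P\cap M$. The partition $\bP'$ is compatible with $\bP$ and with $\bM$. In particular it differs from $\bP$ and has not been deleted. We check that every remaining vertex $\bQ\neq\bP$ compatible with $\bP$ is compatible with $\bP'$.

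This is clear if $\bQ$ is adjacent to $\bP$ or has a side disjoint from $P$. Otherwise a side $Q$ is disjoint from $P^*$, and (P1) and (P2) give $Q\subsetneq P$ and $P^*\subseteq Q^*$. Thus $m\in Q^*$, so $\bQ$ is not adjacent to $\bM$, and $\bQ$ is not bad by minimality of $P$. Hence some side of $\bQ$ is disjoint from a side of $\bM$. It cannot be $Q^*$, because $P^*$ meets both sides of $\bM$. By (P2), $Q$ therefore lies in $M$ or in $M^*$. So $Q\subseteq P'$ or $Q\cap P'=\emptyset$, and in both cases $\bQ$ is compatible with $\bP'$.

The link of $\bP$ in the remaining flag complex is thus a cone with apex $\bP'$, and deleting $\bP$ preserves the homotopy type. Once all bad vertices are gone, what remains is a cone with apex $\bM$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sublevel}]
Choose $n$ so that $G_1,\dots,G_n$ include $\gen v$ and $\gen{vw}$ for all $v,w\in V$. Proposition~\ref{finite}, applied to the tuples $(\varphi^{-1}(v))_{v\in V}$, shows that only finitely many marked Salvettis share given values of the first $n$ coordinates of $N$. The lexicographic order on $n$-tuples of non-negative integers is a well-order, hence so is $\prec$.

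By Lemma~\ref{exchange} and Proposition~\ref{reductive}, each intersection $\st(\sigma)\cap K_{\prec\sigma}$ is empty or contractible. Call $\sigma$ a \emph{local minimum} if it is empty. The marked Salvettis lying in $K_I$ are exactly the members of $I$. We show by transfinite induction on the initial segment $I$ that \emph{every component of $K_I$ is contractible and contains exactly one local minimum}.

Suppose that $I$ has a greatest element $\sigma$. If $\sigma$ is a local minimum, the cone $\st(\sigma)$ is a new component. Otherwise this cone is glued to a single component of $K_{\prec\sigma}$ along a contractible subcomplex. Both operations preserve the statement. If $I$ has no greatest element, every path or sphere in $K_I$ lies in $K_J$ for a smaller initial segment $J$, by compactness. The statement then follows from the induction hypothesis and Whitehead's theorem.

Now take $I$ to be the set of all marked Salvettis. Since $K_\Gamma$ is connected, there is only one local minimum. Therefore every non-empty $K_I$ has a single component, which is contractible.
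\end{proof}

\section{Relative untwisted outer space}
\label{relative}

It remains to choose the sequence $(G_i)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\cG=\{A_{\Delta_1},\dots,A_{\Delta_r}\}$, and fix a finite generating set $S_H$ of each $H\in\cH$. Let $G_i=A_{\Delta_i}$ for $i\leq r$. Let $G_{r+1},\dots,G_n$ list the groups $\gen s$ and $\gen{st}$ for $H\in\cH$ and $s,t\in S_H$. Continue the sequence with all cyclic subgroups of $A$.

Let $(b_1,\dots,b_n)$ be the least value taken by the first $n$ coordinates of $N$, and let $I$ be the set of marked Salvettis attaining it. This is a non-empty initial segment, so $K_I$ is contractible by Theorem~\ref{sublevel}. The group $\Lambda=\unt(A;\cG,\cH^t)$ preserves the conjugacy classes of $G_1,\dots,G_n$. It therefore preserves $I$ and acts on $K_I$, properly by (K1).

By Lemma~\ref{standard}, $\sigma_0$ minimizes each of the first $r$ coordinates of $N$, so $b_i=\#\Delta_i$ for $i\leq r$. To each $\varphi\in\unt(A)$ with $\varphi\sigma_0\in I$, associate:
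\begin{itemize}
\item the conjugacy class of the subgroup $\varphi^{-1}(A_{\Delta_i})$, for each $i\leq r$;
\item the simultaneous conjugacy class of the tuple $(\varphi^{-1}(s))_{s\in S_H}$, for each $H\in\cH$.
\end{itemize}
The former are classes of standard subgroups, by Lemma~\ref{standard}. The latter range over a finite set, by Proposition~\ref{finite} with $B=\max_ib_i$. So these data take finitely many values. If $\varphi$ and $\psi$ have the same data, then $\psi\varphi^{-1}$ belongs to $\Lambda$ and sends $\varphi\sigma_0$ to $\psi\sigma_0$. Thus $I$ consists of finitely many $\Lambda$-orbits. Stars are finite, so the action on $K_I$ is cocompact.

Finally, a torsion-free subgroup of finite index in $\Lambda$ acts freely on $K_I$, and the quotient is a finite classifying space for it. Hence $\Lambda$ is of type VF.
\end{proof}

\begin{rem}
Theorem~\ref{sublevel} allows arbitrary finitely generated subgroups. That the members of $\cG$ are standard was used only for cocompactness, and some hypothesis is needed there. Take $A=F_3\times F_3$ and $H=F_3\times1$. Let $G$ be the finitely generated normal subgroup of pairs whose two entries have the same image in $\ZZ^3$. Then $\unt(A;\{G\},\{H\}^t)$ is isomorphic to the kernel of $\out(F_3)\to GL_3(\ZZ)$, which is not finitely presented (\cite{KM}).
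\end{rem}

\end{document}
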